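\documentclass[reqno]{amsart}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{summary}{Summary}[section]

\newcommand{\one}{\mathbf{1}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\BF}{\mathrm{BF}}
\newcommand{\apx}{\mathrm{apprx}}
\newcommand{\Fred}{\mathrm{Fred}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\id}{\mathrm{id}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\fib}{fib}
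\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\ind}{ind}

\title{The Bauer--Furuta comparison by transverse basechange}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Maegawa's theorem that the Bauer--Furuta map
defined by sheaves of spectra agrees with its finite-dimensional
approximation. The Fredholm map and its approximation are transverse
slices of a single Fredholm map, and dualizing sheaves restrict to
transverse slices. No six-functor formalism has to be constructed.
The proof works under a weaker compactness hypothesis, which the
Seiberg--Witten map satisfies. The same method identifies the dualizing
sheaf of any $C^1$ Fredholm map between Banach spaces with the Thom
spectrum of its index.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The Seiberg--Witten equations on a closed spin$^c$ four-manifold define
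a proper map $f=l+c\colon L\to Y$ of Hilbert spaces, with $l$ linear
Fredholm and $c$ compact. Furuta~\cite{Fur} and Bauer--Furuta~\cite{BF}
extract from it a stable map $\Sph^{\ind l}\to\Sph$. They choose a
projection $P$ onto a large finite-dimensional subspace $W\subset Y$
and apply a collapse construction, near the zeros of $f$, to
\[
  g=Pf|_{W'}\colon W'=l^{-1}(W)\longrightarrow W .
\]

Maegawa~\cite{Mae} found a definition that involves no choices. On
sheaves of spectra $f_*$ has a right adjoint $f^!$, and the counit gives
\[
  \BF_f\colon \Gamma(L,f^!\one)\longrightarrow\Gamma(Y,\one)\simeq\Sph .
\]
The comparison theorem \cite[Theorem 2.3.1]{Mae} identifies $\BF_f$ with
the corresponding map $\BF_f^{\apx}$ built from $g$. Its proof rests on
an extension of the six operations of~\cite{Vol} to locally proper maps,
and on an inverse function theorem and homotopy invariance for Banach
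bundles. It then follows \cite[Lemma 2.3]{BF}: the map $g$ is enlarged
to $\id\times g\colon L\to Y$, which is joined to $f$ by two successive
homotopies and three changes of open neighborhood.

Our purpose is to give a simpler proof. The deformation
\[
  f_t=l+Pc+t(1-P)c
\]
has $f_1=f$, while $f_0$ is transverse to $W$ and its restriction over
$W$ is exactly $g$. So $f$ and $g$ are transverse slices of one map, and
we can compare them directly. The enlarged map, the second homotopy and
the changes of neighborhood all disappear. The foundations shrink as
well. We only ever restrict to closed subsets of the target, and for
this an explicit formula for $f^!\one$ is enough. Besides elementary
sheaf theory, we use the ordinary inverse function theorem, proper
basechange, and the homotopy invariance of locally constant sheaves.

\begin{summary}
Let $f$ be a $C^1$ map between Banach spaces with Fredholm differentials.
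\begin{enumerate}
\item The map $f$ is locally proper, and $f^!\one$ is locally a constant
sphere and commutes with transverse basechange
(Proposition~\ref{prop:transverse}).
\item Under the assumptions of \cite[Theorem 2.3.1]{Mae} we have
$\BF_f\simeq\BF_f^{\apx}$. The compactness assumption made there can be
weakened to compactness of the zeros of the deformation $f_t$ in the
chosen neighborhood (Theorem~\ref{thm:main}).
\item The sheaf $f^!\one$ is the Thom spectrum sheaf of the index of
$df$ (Proposition~\ref{prop:linear}).
\end{enumerate}
\end{summary}

The main result is (2). The weakening matters, because in infinite
dimensions the assumption as printed in~\cite{Mae} forces $\BF_f$ to be
null (Remark~\ref{rem:null}). Item (3) is the linearization statement
\cite[Summary 1.1(4)]{Mae} and is not needed for (2). We do not treat
group actions, bundles over general bases, or the $J$-homomorphism.

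Several ideas below are borrowed. The definition of $\BF_f$, its
localization at the zero set, and the factorization of a Fredholm map
through a submersion come from \cite[\S\S2.1--2.2]{Mae}. In particular,
(1) is close to \cite[Corollary 2.1.10, Lemma B.6.8]{Mae}, and local
properness goes back to Smale~\cite{Sma}. The deformation $f_t$ is the
first stage of the homotopy in \cite[Lemma 2.3]{BF}. Passing from $f_0$
to $g$ is a sheaf-theoretic form of the reduction property of the
Leray--Schauder degree~\cite{LS}; see \cite[Proposition 2.5.3]{Pej} for
Fredholm maps of index zero. No result of~\cite{Mae} is used in the
proofs.

\subsection{Notations}
Spaces are metrizable and Banach spaces are real. Sheaves are sheaves of
spectra, not assumed hypercomplete. We write $\Hom$ for mapping spectra
and $\Gamma$ for global sections. The constant sheaf with value $\Sph$
is $\one$. For $U$ open, $\one_U$ is its extension by zero from $U$, so
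that $\Hom(\one_U,A)=A(U)$. We put $\HH(X)=\Gamma(X,\one)$ and
$\HH(X,X')=\fib(\HH(X)\to\HH(X'))$ for $X'\subset X$. Given
$f\colon X\to Y$ and subsets $U\subset X$ and $T\subset Y$, we write
$U_T=U\cap f^{-1}(T)$ and $f_T\colon X_T\to T$.
Appendix~\ref{app} states the two theorems on sheaves that we quote and
computes the dualizing sheaf of a projection.

\section{The Bauer--Furuta map}

\subsection{From proper pushforward to integration}

Let $f\colon X\to Y$ be continuous. Call an open set $U\subset X$
\emph{small} if $f\colon\overline U\to Y$ is proper, and call $f$
\emph{locally proper} if the small open sets cover $X$. We assume in
this subsection that $f$ is locally proper.

\begin{construction}[Dualizing sheaf and restriction]\label{con:omega}
For $U$ small, put
\begin{equation}\label{eq:omega}
  \omega_f(U)=\Hom(f_*\one_U,\one).
\end{equation}
On the open subsets of a small $U_0$, this presheaf is the restriction
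of the sheaf $(f|_{\overline{U_0}})^!\one$, which exists by
Theorem~\ref{thm:proper}. Since the small open sets form a covering
sieve, \eqref{eq:omega} determines a sheaf $\omega_f$ on $X$. It equals
$f^!\one$ when $f$ is proper. It is compatible with restriction to open
subsets of $X$. It does not change if $Y$ is replaced by an open subset
containing $f(X)$, because $f_*\one_U$ is supported on the closed set
$f(\overline U)$.

Let $T\subset Y$ be closed. For $U$ small, Theorem~\ref{thm:proper}
applied to $f|_{\overline U}$ gives
$(f_*\one_U)|_T\simeq f_{T*}\one_{U_T}$. Restricting morphisms to $T$
therefore defines maps
\[
  \rho_T\colon\omega_f(U)\longrightarrow\omega_{f_T}(U_T).
\]
They are natural in $U$, so they give a map of sheaves
$\omega_f|_{X_T}\to\omega_{f_T}$ and a map
$\Gamma(\omega_f)\to\Gamma(\omega_{f_T})$, also denoted by $\rho_T$.
These maps are transitive in $T$, because basechange maps are.
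\end{construction}

\begin{construction}[Integration]
Let $T\subset Y$ be closed and contractible. Let $Z$ be an open subset
of $X_T$ such that $h=f|_Z\colon Z\to T$ is proper. Then $Z$ is also
closed in $X_T$, and hence small for $f_T$. Using the unit
$\one\to h_*\one$ in the last arrow, define
\[
  \int_{Z/T}\colon\ \Gamma(\omega_f)\xrightarrow{\rho_T}
  \Gamma(\omega_{f_T})\longrightarrow
  \omega_{f_T}(Z)=\Hom(h_*\one,\one)\longrightarrow\HH(T)\simeq\Sph .
\]
If $f$ is proper and $Y$ is contractible, then $\int_{X/Y}$ is the
counit map $\BF_f$, by adjunction.
\end{construction}

\begin{lemma}\label{lem:int}
For each $y\in T$ we have $\int_{Z/T}\simeq\int_{Z_y/y}$. For each
closed $T'\supset T$, the map $\int_{Z/T}$ for $f$ is $\rho_{T'}$
followed by the map $\int_{Z/T}$ for $f_{T'}$.
\end{lemma}

\begin{proof}
Both claims follow from the transitivity of $\rho$. For the first, note
also that the basechange isomorphism $(h_*\one)_y\simeq\HH(Z_y)$ carries
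the unit to the unit.
\end{proof}

\begin{remark}\label{rem:dictionary}
These are the objects considered in~\cite{Mae}. There one writes $f=pj$,
with $j$ an open embedding and $p$ proper and separated, and sets
$f_!=p_*j_!$. If $U$ is small, then $j(\overline U)$ is closed, so
$f_!\one_U=f_*\one_U$. Hence $\omega_f=f^!\one$, and $\rho_T$ is the map
induced by basechange for $f_!$. Thus, if $N\subset X$ is open and $N_y$
is compact, then $\int_{N_y/y}$ is restriction to $N$ followed by the
map $\BF_{f|_N}$ of \cite[Construction 2.2.3]{Mae} for the section $y$.
\end{remark}

\subsection{Transverse basechange}

Let $E$ and $B$ be Banach spaces, let $X\subset E$ be open, and let
$F\colon X\to B$ be a $C^1$ map with Fredholm differentials.

\begin{definition}
A closed set $T\subset B$ is \emph{transverse} to $F$ if there is a
linear subspace $V\subset B$ such that $T+V=T$ and $\im(d_xF)+V=B$ for
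all $x\in X_T$.
\end{definition}

\begin{proposition}\label{prop:transverse}
The map $F$ is locally proper, and near any $x\in X$ the sheaf
$\omega_F$ is constant with value $\Sph^{\ind d_xF}$. If $T$ is
transverse to $F$, then $\rho_T\colon\omega_F|_{X_T}\to\omega_{F_T}$ is
an isomorphism.
\end{proposition}

\begin{proof}
We work near a point $x\in X_T$, taking $T=V=B$ for the first sentence.
Choose a complement $C$ of $\im(d_xF)$ \emph{inside $V$}, and a
continuous linear projection $\kappa\colon E\to K=\ker(d_xF)$. Put
$n=\dim C$ and $k=\dim K$, and let $p\colon B\times K\to B$ be the
projection. The map
\[
  \Phi\colon X\times C\to B\times K,\qquad \Phi(u,w)=(F(u)+w,\ \kappa u)
\]
has invertible differential at $(x,0)$, so it is a homeomorphism between
open neighborhoods of $(x,0)$ and $\Phi(x,0)$. Choose open balls
$U_0\ni x$ in $X$ and $D\ni0$ in $C$ so small that
$\overline{U_0}\times D$ lies in the first neighborhood and is mapped
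into a closed ball contained in the second. Then $e=\Phi(-,0)$ is a
closed embedding of $\overline{U_0}$ in $B\times K$, and
$\Phi(\overline{U_0}\times D)\subset B\times Q$ for some open ball
$Q\subset K$ centered at $0$. Since $F=pe$ on $\overline{U_0}$ and
$\overline Q$ is compact, $U_0$ is small.

For $U\subset U_0$ open, put $O=\Phi(U\times D)$ and
$O'=\Phi(U\times(D\setminus0))=O\setminus e(\overline{U_0})$. We have a
cofiber sequence
\begin{equation}\label{eq:cofiber}
  \one_{O'}\longrightarrow\one_O\longrightarrow e_*\one_U .
\end{equation}
Apply $\Hom(p_*(-),\one)$, and then Lemmas~\ref{lem:projection}
and~\ref{lem:suspension}. This gives, naturally in $U$,
\begin{equation}\label{eq:local}
\begin{split}
  \omega_F(U)&\simeq\fib\bigl(\omega_p(O)\to\omega_p(O')\bigr)\\
  &\simeq\Sigma^k\HH\bigl(U\times D,\,U\times(D\setminus0)\bigr)
  \simeq\Sigma^{k-n}\HH(U).
\end{split}
\end{equation}
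Hence $\omega_F\simeq\Sigma^{k-n}\one$ on $U_0$.

Since $T+C=T$, we have $\Phi^{-1}(T\times K)=X_T\times C$. The
restriction of \eqref{eq:cofiber} to $T\times K$ is therefore the same
sequence with $U_T$ in place of $U$, and \eqref{eq:local} holds for
$F_T$ and $U_T$ as well. By the naturality statements in the two lemmas,
$\rho_T$ becomes the restriction map
$\Sigma^{k-n}\HH(U)\to\Sigma^{k-n}\HH(U_T)$. The corresponding map of
sheaves on $(U_0)_T$ is the identity of $\Sigma^{k-n}\one$.
\end{proof}

\begin{corollary}\label{cor:convex}
If $T$ is transverse to $F$, and $X$ and $X_T$ are nonempty and convex,
then $\rho_T\colon\Gamma(\omega_F)\to\Gamma(\omega_{F_T})$ is an
isomorphism between spheres of dimension $\ind dF$.
\end{corollary}

\begin{proof}
For $x\in X_T$, apply Theorem~\ref{thm:homotopy} to $\omega_F$ and the
homotopy equivalences $\{x\}\subset X_T\subset X$.
\end{proof}

\subsection{The comparison theorem}

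\begin{theorem}[Finite-dimensional approximation]\label{thm:main}
Let $f=l+c\colon L\to Y$ be a proper $C^1$ map between Banach spaces,
where $l$ is linear Fredholm and every $d_xc$ is compact. Let $P$ be a
continuous linear projection of $Y$ onto a finite-dimensional subspace
$W$ with $\im(l)+W=Y$. Put $W'=l^{-1}(W)$, and let $g,l'\colon W'\to W$
be the restrictions of $Pf$ and $l$. Let $N\subset L$ be an open set
containing $f^{-1}(0)$. Assume that
\begin{enumerate}
\item[(a)] $N\cap(Pf)^{-1}(0)$ is compact, or, more generally, that
\item[(b)] $Z=\{(t,x)\in[0,1]\times N\mid lx+Pc(x)+t(1-P)c(x)=0\}$ is
compact.
\end{enumerate}
Then $Z_0=N\cap g^{-1}(0)$ is compact, so that
$\BF_f^{\apx}=\int_{Z_0/0}\colon\Gamma(\omega_g)\to\Sph$ is defined, and
\[
  \BF_f\simeq\BF_f^{\apx}\circ\alpha .
\]
Here $\alpha$ is the isomorphism of spheres of dimension $\ind l$
\begin{equation}\label{eq:alpha}
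  \Gamma(\omega_f)\simeq\Gamma(\omega_l)\xrightarrow{\ \rho_W\ }
  \Gamma(\omega_{l'})\simeq\Gamma(\omega_g),
\end{equation}
whose outer terms come from restricting the straight-line deformations,
from $f$ to $l$ and from $l'$ to $g$, to their endpoints.
\end{theorem}

By Remark~\ref{rem:dictionary}, case (a) with $N$ bounded is
\cite[Theorem 2.3.1]{Mae}.

\begin{proof}
Applying $P$ to the equation in (b) gives $Pf(x)=0$. So $Z$ is closed in
$[0,1]\times(N\cap(Pf)^{-1}(0))$, and (a) implies (b). Assume (b), and
define
\[
  F\colon\RR^2\times L\to\RR^2\times Y,\qquad
  F(s,t,x)=\bigl(s,\ t,\ lx+sPc(x)+t(1-P)c(x)\bigr).
\]
(The parameter $s$ serves only to track $\alpha$.) The differentials of
$F$ are compact perturbations of $\id\times l$, so they are Fredholm of
index $\ind l$.

Let $S\subset\RR^2$ be a point or a closed segment. Then $S\times Y$ is
transverse to $F$, with preimage $S\times L$. Where $t=0$, the last
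component of $F$ is congruent to $lx$ modulo $W$. So if
$S\subset\RR\times0$, then $S\times W$ is transverse too, with
$V=0\times W$ and preimage $S\times W'$. By Corollary~\ref{cor:convex},
restriction from $\Gamma(\omega_F)$ to any of these slices is an
isomorphism.

The slice over $\{(1,1)\}\times Y$ is $f$, and the slice over
$\{(1,0)\}\times W$ is $g$. This gives isomorphisms
\[
  \Gamma(\omega_f)\xleftarrow{\ r_1\ }\Gamma(\omega_F)
  \xrightarrow{\ r_0\ }\Gamma(\omega_g).
\]
The two straight-line deformations are the slices over the segments from
$(0,0)$ to $(1,1)$ and to $(1,0)$, with targets $Y$ and $W$
respectively. By transitivity of $\rho$, all maps involved in
\eqref{eq:alpha} are therefore isomorphisms, and $\alpha=r_0r_1^{-1}$.

Finally, let $I=\{1\}\times[0,1]\times\{0\}$, with endpoints $y_0$ and
$y_1$. Then $Z$ is a compact open subset of $F^{-1}(I)$. Its fiber over
$y_1$ is $f^{-1}(0)$ and its fiber over $y_0$ is $Z_0$, which is thus
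compact. Lemma~\ref{lem:int} gives
\[
  \BF_f\circ r_1\simeq\int_{f^{-1}(0)/y_1}\simeq\int_{Z/I}
  \simeq\int_{Z_0/y_0}\simeq\BF_f^{\apx}\circ r_0 . \qedhere
\]
\end{proof}

\subsection{Some remarks on the compactness hypothesis}

\begin{example}
Suppose that $Y$ is a Hilbert space and that $c$ maps bounded sets to
relatively compact sets, as for the Seiberg--Witten map \cite[\S3]{BF}.
Then (b) holds for any bounded open $N\supset f^{-1}(0)$ and all
sufficiently large $W$, with $P$ orthogonal.

This is the usual estimate from \cite[Lemma 2.3]{BF}. Since $f$ is a
closed map, $\|f\|>\delta$ on $\partial N$ for some $\delta>0$. Let $W$
contain a complement of $\im(l)$ and a finite $\delta$-net of
$c(\overline N)$. Then $\|(1-P)c\|\le\delta$ on $\overline N$, so
$f-(1-t)(1-P)c$ has no zero on $\partial N$ for $t\in[0,1]$. Hence $Z$
is closed and bounded. As $(t,x)$ ranges over $Z$, the vectors
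$lx=-(P+t(1-P))c(x)$ stay in a compact set. A linear Fredholm map is
proper on closed bounded sets, so $Z$ is compact.
\end{example}

\begin{remark}\label{rem:null}
If (a) holds and $W\ne Y$, then $\BF_f$ is null. Indeed, put $T=\ker P$.
Then $N_T$ is compact and $T$ is not, so some $y\in T$ lies outside
$f(N_T)$. By Lemma~\ref{lem:int},
\[
  \BF_f\simeq\int_{f^{-1}(0)/0}\simeq\int_{N_T/T}
  \simeq\int_{\varnothing/y}=0 .
\]
So a Seiberg--Witten map with $\BF_f\not\simeq0$ does not satisfy (a),
contrary to the footnote to \cite[Theorem 2.3.1]{Mae}. Case (b) supplies
the comparison intended there.
\end{remark}

\section{Linearization}

\subsection{The dualizing sheaf as a Thom spectrum}

Let $L$ and $Y$ be Banach spaces. Let $\mathcal B$ be the Banach space
of bounded operators $L\to Y$, and $\Fred\subset\mathcal B$ the open set
of Fredholm operators. The universal family is
\[
  a\colon\Fred\times L\to\Fred\times Y,\qquad a(A,x)=(A,Ax).
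\]
For a family $b\colon S\times L\to S\times Y$ of linear Fredholm maps,
with projection $p\colon S\times L\to S$, we follow
\cite[Construction 2.1.8]{Mae} and put $\Th(\ind b)=p_*\omega_b$.
Likewise $\Th(E)=\pi_*\omega_\pi$ for a vector bundle $\pi\colon E\to S$
of finite rank. By Proposition~\ref{prop:transverse}, $a$ is locally
proper and $\omega_a$ is locally constant. Hence
$\omega_a\simeq p^*\Th(\ind a)$ by Theorem~\ref{thm:homotopy}.

The next statement is proved in \cite[Corollary 2.1.12]{Mae} when the
differentials of $f$ differ by compact operators. A deformation along
which the differential stays constant removes this assumption.

\begin{proposition}\label{prop:linear}
Let $f\colon L\to Y$ be a $C^1$ map with derivative
$f'\colon L\to\Fred$, and define $df\colon L\times L\to L\times Y$ by
$df(z,x)=(z,f'(z)x)$. Then
\[
  p^*\omega_f\simeq\omega_{df}\qquad\text{and}\qquad
  \omega_f\simeq\Th(\ind df)\simeq f'^*\Th(\ind a).
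\]
\end{proposition}

\begin{proof}
Put $\Lambda=L\times\RR\times\mathcal B$. Let
$\Omega\subset\Lambda\times L$ be the open set of those $(z,t,A,x)$ for
which $tf'(x)+A$ is Fredholm. The map
\[
  G\colon\Omega\to\Lambda\times Y,\qquad G(z,t,A,x)=(z,t,A,\ tf(x)+Ax)
\]
is $C^1$ with Fredholm differentials, and $S\times Y$ is transverse to
it for every closed $S\subset\Lambda$. By
Proposition~\ref{prop:transverse}, the locally constant sheaf $\omega_G$
pulls back to $\omega_f$, $\omega_{df}$ and $\omega_a$ along the
respective embeddings
\[
  x\mapsto(0,1,0,x),\qquad (z,x)\mapsto(z,0,f'(z),x),\qquad
  (A,x)\mapsto(0,0,A,x).
\]
The homotopies $(sx,1-s,sf'(x),x)$ and $(sz,0,f'(z),x)$, for
$s\in[0,1]$, stay in $\Omega$. Writing $\Delta$ for the diagonal of $L$,
Theorem~\ref{thm:homotopy} gives
\[
  \omega_f\simeq\Delta^*\omega_{df},\qquad
  \omega_{df}\simeq(f'\times\id)^*\omega_a\simeq p^*f'^*\Th(\ind a).
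\]
The claims follow, since $p\Delta=\id$, and $p_*p^*\simeq\id$ on locally
constant sheaves.
\end{proof}

\begin{remark}[The index bundle]
For a subspace $W\subset Y$ of finite dimension $n$, let
$S\subset\Fred$ be the open set of operators with $\im(A)+W=Y$. Every
compact subset of $\Fred$ lies in such an $S$. The spaces $A^{-1}(W)$
form a vector bundle $\pi\colon E\to S$, and $E-W$ is the families
index. We recover the formula
$\Th(\ind a)|_S\simeq\Sigma^{-n}\Th(E)$ of \cite[Remark 2.1.9]{Mae} as
follows.

Let $b\colon E\to S\times W$ be the restriction of $a$. By
Proposition~\ref{prop:transverse}, $\omega_a|_E\simeq\omega_b$. Take an
open ball $Q\subset W$ centered at $0$, with projection
$q\colon S\times\overline Q\to S$. If $U\subset E$ is small for $\pi$
and $b(\overline U)\subset S\times Q$, then Lemma~\ref{lem:projection}
gives
\[
  \omega_\pi(U)=\Hom(q_*b_*\one_U,\one)=\Hom(b_*\one_U,q^!\one)
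  \simeq\Sigma^n\omega_b(U).
\]
So $\omega_\pi\simeq\Sigma^n\omega_a|_E$ near the zero section.
Restricting to that section gives the formula, by
Theorem~\ref{thm:homotopy}.
\end{remark}

\appendix
\section{Recollection: sheaves of spectra}\label{app}

\subsection{Proper basechange and homotopy invariance}

We freely use descent for open covers, and the cofiber sequence
$j_!j^*\to\id\to i_*i^*$ for an open embedding $j$ with closed
complement $i$. By descent, a map of sheaves is an isomorphism if it is
one on each member of a basis closed under finite intersections. Beyond
this we need two published results.

\begin{theorem}[Lurie]\label{thm:proper}
Let $f\colon X\to Y$ be a proper map of metrizable spaces. Then $f_*$
preserves colimits, and so has a right adjoint $f^!$. For $T\subset Y$
closed, the basechange map $(f_*A)|_T\to f_{T*}(A|_{X_T})$ is an
isomorphism for every sheaf $A$.
\end{theorem}

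For sheaves of spaces, basechange and the preservation of filtered
colimits are \cite[Theorem 7.3.1.16, Remark 7.3.1.5, \S7.3.2]{HTT}; see
also~\cite{MW}. Pushforward and pullback are left exact, so they act
levelwise on spectrum objects, and both statements pass to spectra
(compare~\cite{Hai}). There $f_*$ is exact, and hence preserves all
colimits.

\begin{theorem}[{\cite[Theorem 0.2]{HPT}}]\label{thm:homotopy}
For any space $X$, pullback along $X\times[0,1]\to X$ is an equivalence
between the $\infty$-categories of locally constant sheaves.
\end{theorem}

We use this through its formal consequences for a locally constant sheaf
$A$. Homotopic maps pull $A$ back to isomorphic sheaves. A homotopy
equivalence $h$ induces an isomorphism $\Gamma(A)\to\Gamma(h^*A)$. If
$A$ lives on a vector bundle with projection $p$ and zero section
$\sigma$, then $A\simeq p^*\sigma^*A$ and $p_*A\simeq\sigma^*A$.

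\subsection{Duality for a projection}

Both lemmas below are standard; compare~\cite{Vol} for locally compact
spaces. We include proofs because our bases are not locally compact.

\begin{lemma}\label{lem:suspension}
Let $D\subset\RR^n$ be a convex open neighborhood of $0$. Then
$\HH(U\times D,U\times(D\setminus0))\simeq\Sigma^{-n}\HH(U)$, naturally
in the space $U$.
\end{lemma}

\begin{proof}
The $2n$ convex sets $D\cap\{\pm x_i>0\}$ cover $D\setminus0$, and the
nerve of this cover is $S^{n-1}$. By descent and
Theorem~\ref{thm:homotopy}, the map
$\HH(U\times D)\to\HH(U\times(D\setminus0))$ is the diagonal
$\HH(U)\to\HH(U)^{S^{n-1}}$, whose fiber is $\Sigma^{-n}\HH(U)$.
\end{proof}

\begin{lemma}\label{lem:projection}
Let $p\colon S\times\RR^k\to S$ be the projection and $Q\subset\RR^k$ an
open ball centered at $0$. There is an isomorphism
$\theta_S\colon\Sigma^k\one\to\omega_p$ on $S\times Q$. For $T\subset S$
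closed and $O\subset S\times Q$ open, $\theta_S$ and $\theta_T$ identify
$\rho_T\colon\omega_p(O)\to\omega_{p_T}(O_T)$ with the restriction
$\Sigma^k\HH(O)\to\Sigma^k\HH(O_T)$.
\end{lemma}

\begin{proof}
Let $R\subset Q$ be nonempty, convex and open. The sheaf
$p_*\one_{S\times R}$ is
\[
  U\longmapsto\HH\bigl(U\times\RR^k,\ U\times(\RR^k\setminus R)\bigr).
\]
For $z\in R$, the inclusions
$\RR^k\setminus Q\subset\RR^k\setminus R\subset\RR^k\setminus z$ are
homotopy equivalences, by radial expansion from $z$. So
Lemma~\ref{lem:suspension} gives isomorphisms, natural in $S$,
\begin{equation}\label{eq:trace}
  p_*\one_{S\times R}\xrightarrow{\ \sim\ }p_*\one_{S\times Q}
  \xrightarrow{\ \sim\ }\Sigma^{-k}\one .
\end{equation}
For $U\subset S$ open, $p_*\one_{U\times R}$ agrees with this sheaf on
$U$, and it restricts to zero on $S\setminus U$ by
Theorem~\ref{thm:proper}. It is therefore $\Sigma^{-k}\one_U$, so that
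\begin{equation}\label{eq:box}
  \omega_p(U\times R)\simeq\Sigma^k\HH(U),
\end{equation}
compatibly with shrinking $U$ and $R$.

Taking $R=Q$ identifies $\Sigma^k\one$ with the pushforward of
$\omega_p|_{S\times Q}$ to $S$. Let $\theta_S$ be adjoint to this
identification. The composite
\[
  \Sigma^k\HH(U)\xrightarrow{\ p^*\ }\Sigma^k\HH(U\times R)
  \xrightarrow{\ \theta_S\ }\omega_p(U\times R)
\]
is the isomorphism \eqref{eq:box}, and its first arrow is an isomorphism
by Theorem~\ref{thm:homotopy}. The sets $U\times R$ form a basis closed
under finite intersections, so $\theta_S$ is an isomorphism.

Finally, a map out of $\Sigma^k\one$ is determined by one global
section. For $\theta_S$ this section is the second arrow of
\eqref{eq:trace}. By naturality, $\rho_T$ carries it to the same arrow
for $T$, which proves the last claim.
\end{proof}

\end{document}
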